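# Cluster Expansions and the Long-Time Tail of the Spin-Boson Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-temperature relaxation of the ohmic two-level system is studied with an expansion that converges uniformly in time, for any coupling $0<\alpha<1/2$ and any sufficiently large but finite cutoff. The long-time population is shown to be the static susceptibility times the friction kernel of the bath. For the usual exponential cutoff it therefore decays as $t^{-2}$, and not exponentially. For a Gaussian cutoff the decay is exponential.

## 1. Introduction

The spin-boson Hamiltonian [1,2],

$$H=\frac{\Delta}{2}\sigma_x+\sum_k\omega_kb_k^\dagger b_k-\sigma_z\sum_kg_k(b_k+b_k^\dagger),\tag{1}$$

describes tunneling between two wells in the presence of a harmonic bath. We consider zero temperature and an ohmic spectrum, $4\sum_kg_k^2\delta(\omega-\omega_k)=2\alpha\omega F(\omega/\omega_c)$, with $F(0)=1$. The bath enters through

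$$Q_2(t)+iQ_1(t)=2\alpha\int_0^\infty\frac{d\omega}{\omega}F(\omega/\omega_c)(1-e^{-i\omega t}),\qquad\gamma(t)=Q_1'(t),\tag{2}$$

where $\gamma$ is the friction kernel. The customary cutoff $F(x)=e^{-x}$ gives $e^{-Q_2-iQ_1}=(1+i\omega_ct)^{-2\alpha}$ and $\gamma(t)=2\alpha\omega_c/(1+\omega_c^2t^2)$. We study $P(t)=\langle\sigma_z(t)\rangle$ for a particle released from $\sigma_z=1$, with the bath initially relaxed to that position.

Reichman, Brown and Neu [3] approximated $P(t)$ for this cutoff by three cumulant expansions. At second order, the chronological ordering (COP) gives the non-interacting blip approximation (NIBA), and the partial ordering (POP) gives a stretched exponential. The non-crossing cumulants of Neu and Speicher [4] appeared to combine the advantages of both. No error bounds were available, and the final decay was expected to be exponential.

Later work supports this expectation in the scaling limit $\omega_c\to\infty$. Exponential decay has been obtained from an expansion about $\alpha=1/2$ [5], from form factors [6], and from the renormalization group [7,8]. Kashuba and Schoeller [7] noted that it should hold at all orders when the dissipative part of the bath spectrum is analytic. These results are not rigorous. Published proofs of relaxation include those for weak coupling [9], and for positive temperature and small tunneling [10]. Power-law relaxation is known for the damped oscillator [11]. A recent numerical and leading-order study relates algebraic tails of the spin coherence to the dissipative part of the bath correlation [12].

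Here we find the asymptotics at finite cutoff without expanding in $\alpha$. We assume that $F\ge0$ is smooth on $[0,\infty)$ and that $F$ and its derivatives decay faster than any power. We normalize $\omega_c$ so that $Q_2(t)-2\alpha\ln\omega_ct\to0$, as holds for $F=e^{-x}$. Two classes of cutoffs are treated.

- In class I, $F$ has a nonzero odd derivative at $0$, the first being of order $p-1$. The exponential cutoff has $p=2$.
- In class II, $|\gamma'(t)|\le C\omega_c^2e^{-c\omega_ct}$. The Gaussian cutoff is an example.

Put

$$\Delta_r=\Delta(\Delta/\omega_c)^{\alpha/(1-\alpha)},\qquad a=\Delta_r/\omega_c,$$

and let $B=a^{p-1}$ in class I. In class II let $B=0$ and $p=2$.

**Theorem.** *Let $0<\alpha<1/2$. There are constants $a_0,c,C>0$, depending only on $\alpha$ and $F$, such that the following holds for $a\le a_0$. Under a small constant bias $-\epsilon\sigma_z/2$, the population tends to a limit $\mathcal M(\epsilon)$. The susceptibility $\chi=\mathcal M'(0)$ satisfies $c\le\Delta_r\chi\le C$, and*

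$$|P(t)-\chi\gamma(t)|\le C\left[e^{-c\Delta_rt}+B(\Delta_rt)^{-p-1}\right],\qquad\Delta_rt\ge1.\tag{3}$$

The paper is organized as follows. In Sec. 2 we write the exact moment expansion and sum a reference series to all orders. In Sec. 3 we expand about this reference and prove the theorem. In Sec. 4 we draw the consequences and compare with the cumulant methods.

## 2. Moment Expansion

We set $\Delta_r=1$, so that $\omega_c=1/a$ and $\Delta=a^{-\alpha}$. The constants $c,C$ never depend on $a$ or $t$.

Let $P_h(t)$ be the population under $H-h(t)\sigma_z/2$, starting from $\sigma_z=1$ and the undisplaced bath vacuum. Displacing the bath to its equilibrium for $\sigma_z=1$ adds precisely the bias $\gamma(t)$ [2,13]. Hence

$$P(t)=P_\gamma(t).\tag{4}$$

For forward and backward spin paths $\sigma,\sigma'$, put $\xi=(\sigma-\sigma')/2$ and $\eta=(\sigma+\sigma')/2$. A path $X$ alternates between sojourns ($\eta=\pm1$, $\xi=0$) and blips ($\xi=\pm1$, $\eta=0$). At the flip time $t_j$, $\xi$ jumps by $e_j$ and $\eta$ by $f_j$. A flip joining a sojourn $\eta$ and a blip $\xi$ has amplitude $i\Delta\eta\xi/2$. The exact series [1,2] is

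$$P_h(t)=\int dX\,\eta(t)\prod_{\rm flips}\frac{i\Delta\eta\xi}{2}\;e^{\mathcal I+i\int_0^th\xi},\tag{5}$$

$$\mathcal I=\sum_{j<k}e_je_kQ_2(t_k-t_j)-i\int_0^tdt'\int_0^{t'}ds\,\xi(t')\gamma'(t'-s)\eta(s).$$

Here $\int dX$ sums over flip sequences and integrates over their times.

We define a reference series by two replacements in $\mathcal I$. First, $Q_2$ becomes $Q_0(t)=2\alpha\ln(1+t/a)$. Second, the friction term becomes a phase $e^{i\pi\alpha\eta\xi}$ at each flip that opens a blip. The second replacement is the usual scaling-limit one, and it gives the four-component structure also used in Ref. [14].

To sum this series we introduce an auxiliary Fock space, with vacuum $\Omega$ and modes $b(\nu)$, $\nu>0$. For $m=0,\pm1$ let

$$k(\nu)=\sqrt{2\alpha e^{-a\nu}/\nu},\qquad A_m(\nu)=b(\nu)+mk(\nu),\qquad D_m=\int\nu A_m^\dagger A_m\,d\nu\ge0.$$

Write $A_m(\ell)=\int\ell A_m\,d\nu$. This operator maps each spectral subspace $\{D_m\le E\}$ into itself, and

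$$\|A_m(\ell)v\|\le\|\nu^{-1/2}\ell\|\,\|D_m^{1/2}v\|.$$

On the vectors $|z\rangle=e^{b^\dagger(z)}\Omega$,

$$e^{-sD_m}|z\rangle=e^{-\int mk(z+mk)(1-e^{-s\nu})d\nu}\,|e^{-s\nu}(z+mk)-mk\rangle.\tag{6}$$

Put $\ell_s=k(1-e^{-s\nu})$, so that $\int k\ell_s=Q_0(s)$ and $\|\nu^{-1/2}\ell_s\|^2\le Cs$. Equation (6) has three consequences.

First, consider a path that begins and ends in a sojourn, with successive spacings $s_j$ and values $\xi_j$. Then

$$\langle\Omega,e^{-s_ND_{\xi_N}}\cdots e^{-s_0D_{\xi_0}}\Omega\rangle=\exp\sum_{j<k}e_je_kQ_0(t_k-t_j).\tag{7}$$

Second, for $m'=m\pm1$,

$$e^{-sD_{m'}}=(1+s/a)^{-2\alpha}\,e^{\mp A_m(\ell_s)^\dagger}e^{-sD_m}e^{\mp A_m(\ell_s)}.\tag{8}$$

Third,

$$\|e^{-sD_{m'}}e^{-sD_m}\|\le(1+s/a)^{-\alpha(m-m')^2}.\tag{9}$$

To prove (9), temporarily cut off $k$ in the infrared. By (6), the operator $e^{-sD_m}e^{-2sD_{m'}}e^{-sD_m}$ has the eigenvector $|z\rangle$ with $z=-mk-(m'-m)k/(2\cosh s\nu)$. The eigenvalue is $\exp[-(m-m')^2\int k^2\tanh s\nu]$. In the coordinate representation the operator preserves positivity and this eigenvector is strictly positive, so the eigenvalue is the norm. Now use $\tanh x\ge1-e^{-x}$, and remove the cutoff by strong convergence.

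By (7), the reference series is the Dyson series of a semigroup $T(t)=\int dX\,T(X)$ acting on four Fock vectors $\rho_{\sigma\sigma'}$. The operator $T(X)$ is the product of the flip amplitudes, their phases, and the factors $e^{-s_jD_{\xi_j}}$.

Consider a path on an interval of length between 1 and 2. Let it have $N$ flips and spacings $s_0,\dots,s_N$, including the two end intervals, and put $d(X)=\min_js_j$. Halving each spacing and applying (9) at every flip gives

$$\|T(X)\|\le C^N\prod_{j=1}^N\min(s_{j-1},s_j)^{-\alpha}\le C^{N+1}\prod_{j=0}^Ns_j^{-2\alpha}.$$

Put $\theta=(1-2\alpha)/4$, so that $2\alpha+2\theta<1$. Dirichlet's integral supplies a factor $1/\Gamma((N+1)(1-2\alpha-2\theta))$. Therefore, for every fixed $L$,

$$\int dX\,L^N\,d(X)^{-2\theta}\,\|T(X)\|\le C(L).\tag{10}$$

We next separate the trace from the other components. Let

$$\rho=\rho_{++}+\rho_{--},\qquad u_0=\rho_{++}-\rho_{--},\qquad\kappa=\sqrt{\tfrac12\cos\pi\alpha},$$

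and write the blip components as $\kappa\xi u_\xi$. The equations of motion become

$$\begin{aligned}\dot\rho&=-D_0\rho,\\\dot u_0&=-D_0u_0+i\kappa\Delta(u_++u_-),\\\dot u_\pm&=-D_{\pm1}u_\pm+i\kappa\Delta u_0\mp\kappa\Delta\tan(\pi\alpha)\rho.\end{aligned}\tag{11}$$

When $\rho=0$, they read $\dot u=-Ku$, with

$$K=D-i\kappa W,\qquad D=\bigoplus_mD_m,\qquad Wu=\Delta(u_++u_-,\,u_0,\,u_0).$$

The operator $W$ is symmetric. By (9), $\|e^{-sD}We^{-s'D}\|\le C\min(s,s')^{-\alpha}$. Integration over $s$ and $s'$ then gives

$$\|(1+D)^{-1/2}W(1+D)^{-1/2}\|\le C.\tag{12}$$

Although $D$ has no gap, we claim that for some $0<\mu\le1$ and all small $a$,

$$\|e^{-tK}\|\le Ce^{-\mu t}.\tag{13}$$

The mechanism is that of hypocoercivity [15]: tunneling removes a vector from the weakly damped subspace. We use Wei's theorem [16], which states that an m-accretive operator $K$ satisfies $\|e^{-tK}\|\le e^{\pi/2-\Psi t}$, where

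$$\Psi=\inf\{\|(K-i\lambda)u\|:\lambda\in\mathbb R,\ \|u\|=1\}.$$

Our $K$ is m-accretive, because $D\ge0$ and $W$ is bounded at fixed $a$. It remains to bound $\Psi$ from below.

Let $\|v\|\le1$, with $v$ in the subspace $D\le E\le1$, and let $s\le1$. For $|m-m'|=1$, Eq. (8) gives

$$\Delta^2\langle v_m,e^{-2sD_{m'}}v_m\rangle\ge(2s+a)^{-2\alpha}(1-C\sqrt E)\|v_m\|^2.$$

The only cross term in $\|e^{-sD}Wv\|^2$ couples $v_+$ and $v_-$. Since $A_{-1}(\ell_s)=A_1(\ell_s)-2Q_0(s)$, Eq. (8) gives

$$\langle v_+,e^{-2sD_0}v_-\rangle=(1+2s/a)^{2\alpha}\big\langle e^{-A_1(\ell_{2s})}v_+,\ e^{-2sD_{-1}}e^{-A_{-1}(\ell_{2s})}v_-\big\rangle.$$

The two vectors on the right are bounded, and they lie in $\{D_1\le E\}$ and $\{D_{-1}\le E\}$ respectively. By (9) at time $1/E$, their overlap is at most $C(aE)^{4\alpha}$. Thus

$$\|e^{-sD}Wv\|^2\ge(2s+a)^{-2\alpha}(1-C\sqrt E)\|v\|^2-CE^{4\alpha}.\tag{14}$$

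Now suppose that $\|u\|=1$ and $\|(K-i\lambda)u\|\le\delta\le1$. The real part of $\langle u,(K-i\lambda)u\rangle$ gives $\langle u,Du\rangle\le\delta$. Its imaginary part, with (12), gives $|\lambda|\le C$. Consequently $\|e^{-sD}Wu\|\le C+C\sqrt{\delta/s}$.

Let $v$ be the projection of $u$ onto $D\le E$. Then $\|(1+D)^{1/2}(u-v)\|^2\le2\delta/E$, and (12) yields

$$\|e^{-sD}Wv\|\le C_0+C\sqrt{\delta/(sE)},\qquad\|v\|^2\ge1-\delta/E.\tag{15}$$

Choose $s$ so that $(3s)^{-\alpha}>2C_0+2$. Then choose $E$ small, and then $\delta$ small. For every $a\le s$, the bounds (14) and (15) contradict each other. Hence $\Psi\ge\delta$, which proves (13).

Let $\Pi$ be the projection that keeps $\rho$ and sets $u=0$. The system (11) is triangular, and $T(1)$ is bounded by (10). Summing a geometric series, we obtain for integer $n\ge0$

$$\|T(n)(1-\Pi)\|\le Ce^{-\mu n},\qquad\|T(n)\Pi\|\le C.\tag{16}$$

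Finally, let $|0\rangle$ be the vector with $\rho=\Omega$ and $u=0$. Since $\Pi(T(1)-1)|0\rangle=0$, Eq. (16) shows that

$$T(n)|0\rangle=|\infty\rangle+O(e^{-\mu n}),\tag{17}$$

with $|\infty\rangle$ bounded and stationary. By (11), its components are $\rho=\Omega$ and $u=-\tan(\pi\alpha)y$, where

$$y=K^{-1}\varphi,\qquad\varphi=\kappa\xi W\Omega_0,\qquad\Omega_0=(\Omega,0,0).$$

Here $\xi$ denotes multiplication of $u_m$ by $m$.

## 3. Cluster Expansion

We now restore the true influence functional. As in Ref. [9], we group time into blocks and expand in the interactions between them. Our small parameter is $a$, whereas theirs is the coupling strength.

Put $q=Q_2-Q_0$. Integration by parts in (2) gives

$$|q|+|Q_1-\pi\alpha|\le\frac{Ca}{t+a},\qquad|q'|+|\gamma|\le\frac{Ca}{(t+a)^2},\qquad|q''|+|\gamma'|\le\frac{Ca}{(t+a)^3}.\tag{18}$$

For $t\ge1$ and small $a$ we also have, in both classes,

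$$|\gamma'(t)|\le C(Bt^{-p-1}+ae^{-t}).\tag{19}$$

Write $\psi=(q',i\gamma)$ and $\zeta=(\xi,\eta)$. Using $q(0)=0$ and $\xi\eta=0$, the difference between the true and reference exponents is

$$\Phi=-\int_0^tdt'\,\xi(t')\Big[\psi(0)\cdot\zeta(t')+\int_0^{t'}\psi'(t'-s)\cdot\zeta(s)\,ds\Big]+i\pi\alpha\sum_j\xi_jf_j,\tag{20}$$

where $\xi_j$ is the value of $\xi$ just after flip $j$.

Divide $[0,t]$ into $M=\lfloor t\rfloor$ blocks $I_1,\dots,I_M$. The first has length in $[1,2)$, and the others have length one. Let $X_n$ be the path in $I_n$, with $N_n$ flips. For $m\le n-2$, the part of (20) with $t'\in I_n$ and $s\in I_m$ consists of a *noise* term and a *friction* term,

$$\Phi^N_{mn}=-\int_{I_n}\!dt'\!\int_{I_m}\!ds\,\xi(t')q''(t'-s)\xi(s),\qquad\Phi^F_{mn}=-i\int_{I_n}\!dt'\!\int_{I_m}\!ds\,\xi(t')\gamma'(t'-s)\eta(s).$$

Let $\tau_n$ be the left endpoint of $I_{n-1}$, with $\tau_1=0$. After an integration by parts, the rest of (20) is a sum of *local* terms,

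$$\Phi_n=-\int_{I_n}dt'\,\xi(t')\Big[\psi(t'-\tau_n)\cdot\zeta(\tau_n)+\sum_{\tau_n<t_j<t'}\psi(t'-t_j)\cdot(e_j,f_j)\Big]+i\pi\alpha\sum_{t_j\in I_n}\xi_jf_j.\tag{21}$$

To estimate these for $n\ge2$, put $d=\min(d(X_{n-1}),d(X_n))$. After a flip in $I_n$, $\xi$ remains equal to $\xi_j$ for at least a time $d$. By (18), that flip therefore contributes

$$-\xi_j\left[e_jq(d)+if_j(Q_1(d)-\pi\alpha)\right]+O\!\left(\frac a{a+d}\right)=O\!\left(\frac a{a+d}\right).$$

Each flip in $I_{n-1}$ obeys the same bound, as does the first term of (21). Hence

$$|e^{\Phi_n}-1|\le C^{1+N_{n-1}+N_n}\,a^\theta\,d(X_{n-1})^{-\theta}d(X_n)^{-\theta}.\tag{22}$$

For the first block we need only $|\Phi_1|\le C(1+N_1)$.

We allow any complex bias whose $L^1$ norm is at most a fixed constant on $I_1$, and at most a small constant $h_0$ on each later block. For small $a$, $h=\gamma$ is such a bias.

Keep the local and bias factors of block 1 unexpanded. Write every other factor as $1+(e^{(\cdot)}-1)$, and call the second term a *bond*. The bonds and their weights are as follows.

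| Bond | Blocks | Weight $U$ |
|---|---|---|
| local | $n-1,\ n$ | $Ca^\theta$ |
| bias | $n$ | $2h_0$ |
| noise | $m,\ n$ | $Ca(n-m)^{-3}$ |
| friction | $m,\ n$ | $C[B(n-m)^{-p-1}+ae^{-(n-m)}]$ |

For a given set of bonds, let $S$ consist of block 1 and all blocks touched by a bond. We call these blocks *marked*. The path sum in an unmarked block is exactly $T(1)$.

For $n\in S$, let $n^+$ be the next marked block, or $M+1$ if there is none. If $n^+>n+1$, split the intervening propagator as

$$T(n^+-n-1)=T(n^+-n-1)(1-\Pi)+T(n^+-n-1)\Pi.$$

Call $n$ *open* if the second term is chosen, and *closed* in every other case. Each block meets at most two local bonds. Equations (10), (16) and (22) therefore bound each term of the expansion by

$$C^{|S|}\prod_{\rm bonds}U\prod_{n\ \rm closed}e^{-\mu(n^+-n)}.\tag{23}$$

Open blocks supply no decay in (23). They are controlled by the following cancellation.

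*If an open block $n$ is not the earlier end of a friction bond, then paths $X_n$ containing a flip contribute zero.*

Indeed, $\Pi$ forces $X_n$ to end in a sojourn. Reverse the sign of $\eta$ in this last sojourn. The amplitude of the last flip changes sign, while the image of the final state under $\Pi$ is unchanged. No other factor changes: $\Phi_n$ involves $\eta$ only at times preceding a blip, and block $n+1$ is unmarked. The two contributions cancel.

What remains is a path with $\xi\equiv0$ in $I_n$, and on such a path every bond touching $n$ vanishes. There are two consequences.

1. An open block $n\ge2$ must be the earlier end of a friction bond.
2. If block 1 is open and has no friction bond, it has no bond at all, and it produces the vector $|0\rangle$.

In the second case we insert (17). The remainder in (17) obeys the bound for a closed block, and we count it as such. Denote the sum of the terms containing $|\infty\rangle$ by $E_h(t)$. This is the expansion over bonds in blocks $3,\dots,M$, with initial vector $|\infty\rangle$.

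We can now assign to each marked block a later *parent*, omitting only block 1 in the terms of $E_h$. The parent of a closed block $n$ is $n^+$. The parent of an open block is the later end of one of the friction bonds that start there. This defines a tree rooted at $M+1$.

Let $\epsilon_0$ be a small constant, fixed below. Take $h_0$ and $a$ so small that the weights of all possible bonds touching any one block sum to at most $\epsilon_0^2$. There are at least $(|S|-1)/2$ bonds in each term, so

$$\prod U\le\epsilon_0^{|S|-1}\prod(U/\epsilon_0^2).$$

At fixed $S$, the sum over bonds that are not tree edges is at most $\prod(1+U/\epsilon_0^2)\le e^{|S|}$. Up to an overall constant, the expansion is thus dominated by a sum over trees in which an edge of length $l$ has weight

$$w(l)=C\epsilon_0\,(e^{-\mu l}+B'l^{-p-1}),\qquad B'=B/\epsilon_0^2\le1.$$

Let $\Lambda'(l)=e^{-\mu l/2}+B'l^{-p-1}$. Splitting a convolution of power laws at its midpoint, and summing the exponentials, gives $w*\Lambda'\le C\epsilon_0\Lambda'$. The constant here does not depend on $\epsilon_0$. We fix $\epsilon_0$ so that

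$$\sum_lw(l)\le\tfrac13,\qquad w*\Lambda'\le\tfrac14\Lambda'.$$

The total weight of the trees rooted at a given vertex is then at most 2. This follows by induction on their depth, since $\prod_l(1+2w(l))\le e^{2/3}<2$. A tree containing a specified block $n$ consists of a chain from $n$ to the root, with a subtree at each vertex of the chain. The total weight of these trees is at most

$$\sum_{j\ge1}2^{j+1}w^{*j}(M+1-n)\le C\Lambda(M+1-n),\qquad\Lambda(l)=e^{-\mu l/2}+Bl^{-p-1}.\tag{24}$$

The expansion therefore converges absolutely, uniformly in $t$, and is analytic in $h$.

We now extract the asymptotics. Taking $n=1$ in (24) gives

$$|P_h(t)-E_h(t)|\le C\Lambda(M).\tag{25}$$

Only terms in which block $n$ is marked depend on $h$ in $I_n$. Suppose $h$ and $h'$ have block norms at most $h_0/2$. Changing one block at a time and applying Cauchy's estimate, we obtain

$$|E_h(t)-E_{h'}(t)|\le C\sum_{n=3}^M\Lambda(M+1-n)\,\|h-h'\|_{L^1(I_n)}.\tag{26}$$

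The transformation $(\xi,\eta,b)\to(-\xi,-\eta,-b)$ preserves the reference propagator, $\Phi$ and $|\infty\rangle$. It reverses the observable and the bias. Hence

$$E_{-h}=-E_h.\tag{27}$$

For a constant bias $\epsilon$, translation invariance makes $E_\epsilon(t)$ a partial sum of a series that does not depend on $t$. Call its sum $\mathcal M(\epsilon)$. By (24), the omitted terms total $O(e^{-\mu M/2}+BM^{-p})$. Equation (25) then shows that $P_\epsilon(t)\to\mathcal M(\epsilon)$. By (27) and Cauchy's estimate, $|\chi|\le C$ and

$$E_\epsilon(t)=\chi\epsilon+O\!\left(|\epsilon|(e^{-\mu M/2}+BM^{-p})+|\epsilon|^3\right).\tag{28}$$

Apply (26) with $h=\gamma$ and with $h'$ equal to the constant $\epsilon=\gamma(t)$. For $n\ge M/2$, Eq. (19) gives

$$\|h-h'\|_{L^1(I_n)}\le C(M+1-n)(BM^{-p-1}+e^{-M/2}),$$

and $\sum_ll\Lambda(l)\le C$. The blocks $n<M/2$ contribute at most $C\Lambda(M/2)$, because their norms have a bounded sum. Finally, $|\gamma(t)|\le C(BM^{-p}+e^{-M})$. Combining these bounds with (4), (25) and (28) proves (3).

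It remains to show that $\chi\ge c$, so that the tail is actually present. Let the blocks in $E_h$ extend into the infinite past. By (26), the part of this series linear in $h$ has the form $\int_0^\infty R(\tau)h(t-\tau)\,d\tau$. The kernel $R$ is real, bounded and integrable, and $\chi=\int_0^\infty R$.

We use a passivity argument, in the spirit of Ref. [17]. Drive the system with $h(t)=\lambda\sin\omega t$, for small real $\lambda$ and $\omega>0$. Its energy changes at the rate $-\dot h(t)P_h(t)/2$. By uniform convergence, the long-time average of this rate is

$$\frac{\lambda^2\omega}{4}R_{\sin}(\omega)+O(\lambda^3),\qquad R_{\sin}(\omega)=\int_0^\infty R(\tau)\sin\omega\tau\,d\tau.$$

The energy is bounded below, so $R_{\sin}(\omega)\ge0$. Parseval's formula gives

$$\hat R(s)=\int_0^\infty e^{-s\tau}R(\tau)\,d\tau=\frac2\pi\int_0^\infty\frac{\omega R_{\sin}(\omega)}{s^2+\omega^2}\,d\omega.$$

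It follows that

$$\chi\ge\hat R(s)\quad\text{for every }s>0.\tag{29}$$

Terms containing only bias bonds sum to the response $R_0$ of the reference system. The tree bounds, with $\Lambda$ evaluated at $a_0$, still hold if all other bond weights are multiplied by $(a_0/a)^\theta$. Therefore

$$\int_0^\infty|R-R_0|\,d\tau\le Ca^\theta,\qquad\hat R_0(s)=-i\tan(\pi\alpha)\langle\Omega_0,(s+K)^{-1}\xi y\rangle.\tag{30}$$

It suffices to bound $\mathrm{Re}\,\hat R_0$ from below at one fixed $s$. Since $K^\dagger\Omega_0=i\kappa W\Omega_0$ and $\xi\Omega_0=0$,

$$s^2\hat R_0(s)=\tan(\pi\alpha)\left[\langle\varphi,y\rangle-\kappa\langle W\Omega_0,(s+K)^{-1}K\xi y\rangle\right].\tag{31}$$

We first show that the second term is small for large $s$. Write $\|v\|_r=\|(1+D)^{r/2}v\|$ and $\beta=\alpha+1/2$. By (7),

$$\|W\Omega_0\|_{-\beta}^2=\frac2{\Gamma(\beta)}\int_0^\infty t^{\beta-1}e^{-t}(t+a)^{-2\alpha}\,dt\le C.$$

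In particular $\|\varphi\|_{-1}\le C$. Because the real part of $s+K$ is $s+D$,

$$\|(s+D)^{1/2}(s+K)^{-1}(s+D)^{1/2}\|\le1.\tag{32}$$

Equations (13) and (32) bound $y=(1+K^{-1})(1+K)^{-1}\varphi$ in norm. The identity $y=(1+K)^{-1}(\varphi+y)$ then gives $\|y\|_1\le C$, and (12) gives $\|K\xi y\|_{-1}\le C$. By (32), the second term in (31) is $O(s^{-(1-\beta)/2})$.

The first term has real part $\|D^{1/2}y\|^2$. To bound it from below, test the equation $Ky=\varphi$ against

$$x=\Delta\,(0,\ e^{-D_1}\Omega,\ -e^{-D_{-1}}\Omega).$$

Equation (7) gives $\langle x,\varphi\rangle=2\kappa(1+a)^{-2\alpha}$ and $\|D^{1/2}x\|\le C$, as well as

$$\langle Wx,e^{-tD}Wx\rangle=2(1+a)^{-4\alpha}(Y^{2\alpha}-Y^{-2\alpha}),\qquad Y=1+\frac1{(t+a)(t+2+a)}.$$

The last expression is integrable over $t>0$, uniformly in $a$, so $\|D^{-1/2}Wx\|\le C$. Therefore

$$2\kappa(1+a)^{-2\alpha}=|\langle x,Ky\rangle|\le C\|D^{1/2}y\|.$$

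Thus $\mathrm{Re}\,\hat R_0(s)\ge c$ for a sufficiently large fixed $s$. After reducing $a_0$ if necessary, (29) and (30) give $\chi\ge c$. This completes the proof of the theorem.

## 4. Results and Conclusions

We restore physical units, and assume throughout that $0<\alpha<1/2$ and $a\le a_0$. For the exponential cutoff used in Ref. [3], the theorem gives

$$\boxed{\ \lim_{t\to\infty}t^2P(t)=\frac{2\alpha\chi}{\omega_c}>0.\ }\tag{33}$$

The decay is not exponential, however large the finite cutoff. Moreover, (3) shows that

$$P(t)>0\qquad\text{for }t\ge C\Delta_r^{-1}\ln(\omega_c/\Delta_r).$$

Even at weak damping, the population stops changing sign after a time that is at most logarithmic in the cutoff.

For any cutoff in class I, integration by parts in (2) gives

$$P(t)\sim2\alpha\chi\,(-1)^{p/2}F^{(p-1)}(0)\,\omega_c^{1-p}\,t^{-p}.\tag{34}$$

In class II, $|P(t)|\le Ce^{-c\Delta_rt}$. Baths with the same $\alpha$ and $\Delta_r$ can therefore have different asymptotic laws. There is no conflict with the scaling-limit results [5–8], because the tail vanishes when $\omega_c\to\infty$ is taken first.

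The expansion also identifies the source of the tail. Zero-temperature noise has algebraic correlations for every cutoff, but noise bonds are never needed as edges of the tree. Only friction carries algebraic memory to the final time. The leading term is the response to the residual force of the initially polarized bath. For an undisplaced bath, (25) and (27) give the smaller bound $P_0(t)=O(t^{-p-1})$. The two preparations are usually said to differ, in the ohmic case, only at times of order $1/\omega_c$ (see Ref. [13]). In fact they have different long-time behavior.

None of the three second-order cumulant methods reproduces (33). The COP gives the tail $t^{-2(1-\alpha)}$, and the POP gives an exponential of $-t^{2(1-\alpha)}$ [3]. The non-crossing equation is

$$\dot P(t)=\int_0^tm_2(s)P(s)P(t-s)\,ds,\qquad m_2(s)=-\Delta^2\,\mathrm{Re}\,(1+i\omega_cs)^{-2\alpha}.$$

Suppose its solution behaved as $A/t^2$ with $A\ne0$. Then both $P$ and $t\,m_2P$ would be integrable. The Laplace transform $\hat P(\lambda)=[\lambda-\widehat{m_2P}(\lambda)]^{-1}$ would consequently have a bounded derivative as $\lambda\downarrow0$. This contradicts the divergence of $\int_0^\infty tP(t)\,dt$.

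The present expansion also has a controlled truncation error. For $h=\gamma$, the rescaling used to obtain (30) applies to the bias bonds as well. Dropping all terms with $n$ or more bonds therefore changes $P(t)$ by at most $C(a/a_0)^{\theta n}$, uniformly for $\Delta_rt\ge1$.

Three limitations remain. The proof uses $\alpha<1/2$ in (10) and in the accretivity of $K$, so it does not cover the incoherent regime. The threshold $a_0$ has not been evaluated, and no claim is made for the particular ratio $\omega_c/\Delta=6$ used in the figures of Ref. [3]. Finally, $\chi$ is defined here by the stationary response. We expect it to equal the ground-state susceptibility, but have not proved this.
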